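# Exact antiresonances and a length-independent conductance floor in armchair–zigzag nanotube heterostructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the nearest-neighbour transmission of (2n,0)(n,n)(2n,0) nanotube heterostructures in their antiresonant range, for every diameter and length. The antiresonances are proved to be exact zeros, and are located and counted. An arithmetic argument shows that none is ever cancelled by a bound state. At the same energies, the transmission of (n,n)(2n,0)(n,n) exceeds an explicit bound that is independent of length. At higher energies this second structure has antiresonances too, with a density that depends on the parity of its length. The window in which a single pair of subbands propagates never closes for n ≥ 3, and its width oscillates in n with the irrational period 6.112…, rather than 6.

---

A ring of alternating pentagons and heptagons joins an armchair (n,n) tube, A, to a zigzag (2n,0) tube, Z, without breaking the n-fold rotational symmetry. The conductance gaps, confined levels and interface states of such junctions have been computed in detail [1–3]. Mingo, Yang, Han and Anantram [4] found in numerical examples that ZAZ structures show antiresonances where AZA structures show Fabry–Pérot oscillations. They attributed the difference to interference between two armchair channels, a mechanism known from other systems [5]. Transmission zeros are also known to be generic in time-reversal symmetric single-channel transport [6]. Their existence has been proved for waveguides with a long side branch [7], and they have recently been analysed for overlapping chains and nanotubes [8].

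These results do not determine whether a given nanotube heterostructure has zeros, where they lie, or how many there are. Two channels in the central segment turn out not to be sufficient. Even exact destructive interference is not sufficient, since a bound state in the continuum can cancel the zero [9]. Here we settle existence and location for ZAZ at every diameter and length, and obtain the count for long segments. We also prove the contrasting behaviour of AZA and correct two of the conditions proposed in Ref. [4].

We use one π orbital per atom and a uniform hopping $t$. We write $\epsilon=E/t$ and fix current directions by taking $t>0$. Every ring has atoms $j=1,\dots,2n$. In A, atoms with equal $j$ in adjacent rings are bonded, and ring $p$ contains the bonds $(j,j+1)$ with $j+p$ even. In Z, rings are joined alternately by axial bonds $j\to j$ and slanted bonds $j\to j,j+1$. A junction consists of axial bonds. The central segment has $N$ rings in ZAZ and $2M$ rings in AZA, that is, $N/2$ or $M/2$ unit cells.

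Following Ref. [4], we separate the angular momenta $L$, with $-n/2<L\le n/2$. The conductance is $(2e^2/h)\sum_LT_L$, and $T_L=T_{-L}$. An *antiresonance* means an exact zero of $T=T_L$. For $0<\gamma=\pi L/n\le\pi/2$, put

$$c=\cos\gamma,\quad s=\sin\gamma,\quad a=2\cos(\gamma/2),\quad b=2\sin(\gamma/2).$$

On each ring we use the basis $e_a\propto e^{i\gamma j}$, $e_b\propto i(-1)^je^{i\gamma j}$.

The slanted bonds then act as $e^{i\gamma/2}\,\mathrm{diag}(a,-ib)$. Up to phases, Z therefore consists of two chains with alternating hoppings $1,h$, where $h=a$ or $b$. Chain $h$ is open for $|1-h|<|\epsilon|<1+h$. Its Bloch solutions have amplitude ratio $g_h^{\pm1}$ across an axial bond, where

$$g_h+1/g_h=(\epsilon^2+1-h^2)/\epsilon. \tag{1}$$

When chain $b$ is open, we write $g_b=e^{-i\theta}$, $0<\theta<\pi$, for its right-moving wave.

In A, the bonds within ring $p$ act as $c\sigma_z+(-1)^ps\sigma_x$. Writing the ring amplitudes as $\psi_p=\sigma_z^p\phi_p$ gives

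$$\phi_{p-1}+\phi_{p+1}=X\phi_p,\qquad X=\begin{pmatrix}\epsilon-c&-s\\ s&-\epsilon-c\end{pmatrix}. \tag{2}$$

For $|\epsilon|>s$, let $w=\mathrm{sgn}(\epsilon)\sqrt{\epsilon^2-s^2}$. The eigenvalues of $X$ and its real eigenvectors $v_\pm$ satisfy

$$x_\pm=-c\pm w=2\cos k_\pm,\qquad v_{\pm a}^2=\frac{\epsilon\pm w}{2w},\qquad v_{\pm b}^2=\frac{\epsilon\mp w}{2w}. \tag{3}$$

An open branch has $0<k_\pm<\pi$, and $v_\pm e^{\mp ik_\pm p}$ carries flux $2\sin k_\pm$ to the right. For any function $F$,

$$F(X)_{aa}=v_{+a}^2F(x_+)-v_{-a}^2F(x_-),\qquad F(X)_{bb}=v_{-b}^2F(x_-)-v_{+b}^2F(x_+). \tag{4}$$

Propagation through both tubes begins at $\epsilon_0=\max(s,1-b)$. We study three ranges, some of which may be empty for a given $L$.

| Range | Lower limit of $\lvert\epsilon\rvert$ | Upper limit | Channels in Z | Channels in A |
|---|---|---|---|---|
| I | $\epsilon_0$ | $a-1$ | 1 | 2 |
| II | $\max(\epsilon_0,a-1)$ | $\sqrt{1+2b^2}$ | 2 | 2 |
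| III | $\sqrt{1+2b^2}$ | $\min(1+b,\sqrt{1+2a^2})$ | 2 | 1 |

*Condition for a zero* – All hopping matrices are invertible, so the solutions at a given energy form a four-dimensional space. The conserved current form on this space is nondegenerate. Across a unit hopping it reads $J(\psi,\chi)=i(\psi_p^\dagger\chi_{p+1}-\psi_{p+1}^\dagger\chi_p)$.

If the electrodes have two open channels, a state with no transmitted wave vanishes in the drain, and hence everywhere. Thus **AZA has no antiresonance in ranges I and II, and ZAZ has none in ranges II and III.** Reference [4] associated antiresonances in AZA with the opening of the second zigzag channel, but dips in range II cannot reach zero.

If the electrodes have one open channel, let $\psi^<$ and $\psi^>$ be the solutions that decay to the left and to the right. The solutions bounded on the left form a three-dimensional space. By conservation of $J$, it is the $J$-orthogonal complement of $\psi^<$. Since $\psi^>$ carries no current, any propagating part it has on the left includes an incident wave. Therefore

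$$T=0\iff W\equiv J(\psi^<,\psi^>)=0\ \text{ and }\ \psi^>\not\propto\psi^<. \tag{5}$$

The excluded case is a bound state in the continuum.

*Conductance floor of AZA* – **In ranges I and II, for every $M$,**

$$T_{AZA}\ge\Lambda^{-2},\qquad \Lambda=\sum_\pm\frac1{\sin k_\pm}\left[v_{\pm a}^2+v_{\pm b}^2\,\frac{1+\cos\theta\cos k_\pm}{\sin\theta}\right]-1. \tag{6}$$

For $n=6$, $L=1$ and $\epsilon=0.7$, this gives $T>0.19$. The bound is not sharp. Unlike the Fabry–Pérot envelope of Ref. [4], however, it takes the second chain into account, whether that chain is open or closed.

To prove it, let $(u_0,u_1)$ and $(u_0',u_1')$ be the $a$ and $b$ amplitudes across an axial bond, and define

$$\|\psi\|^2=|u_0|^2+|u_1|^2+\sin\theta\,|u_0'|^2+\frac{|u_1'-u_0'\cos\theta|^2}{\sin\theta}.$$

The $b$ part is the sum of the right-moving and left-moving fluxes, so it is constant along Z. The Cauchy–Schwarz inequality gives $|J(\psi,\chi)|\le\|\psi\|\|\chi\|$.

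At either junction, consider the Gram matrix in this norm of the two unit-flux right-moving armchair modes. Its eigenvalues are at least 1, and by Eq. (3) its trace is $\Lambda+1$. Every right-moving armchair wave of unit flux therefore has $\|\psi\|^2\le\Lambda$.

The right-to-left transfer matrix of chain $a$ has determinant of modulus one, so there is a direction that it does not lengthen. Choose an outgoing wave of unit flux in the right electrode whose $a$ amplitudes lie along this direction. This is possible because it imposes one linear condition on a two-dimensional space. The resulting solution has $\|\psi\|^2\le\Lambda$ at the left junction too. If $\chi$ is its incident part normalized to unit flux, the incident flux is $|J(\chi,\psi)|^2\le\Lambda^2$. This proves Eq. (6).

*Exact antiresonances of ZAZ* – In range I, let $g$ be the root of Eq. (1) for $h=a$ with $|g|<1$. It is real and opposite in sign to $\epsilon$, and differentiating Eq. (1) gives $dg/d\epsilon<0$. Define

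$$\delta_\pm=\arg(e^{ik_\pm}-g),\qquad \Theta_\pm=(N-1)k_\pm+2\delta_\pm,$$

$$\lambda_\pm=v_{\pm b}^2\,\frac{\sin k_\pm}{\sin\theta}\,\frac{|e^{i\theta}+g|^2}{|e^{ik_\pm}-g|^2},\qquad \alpha=\frac{\cos\theta+g}{\sin\theta}+\lambda_-\cot\delta_--\lambda_+\cot\delta_+.$$

**For every $n$ and $N$, the transmission is**

$$T_{ZAZ}=\frac{(K_e-K_o)^2}{(1+K_e^2)(1+K_o^2)},\qquad
\begin{aligned}K_e&=\alpha+\lambda_-\tan\tfrac{\Theta_-}2-\lambda_+\tan\tfrac{\Theta_+}2,\\ K_o&=\alpha-\lambda_-\cot\tfrac{\Theta_-}2+\lambda_+\cot\tfrac{\Theta_+}2,\end{aligned} \tag{7}$$

with poles treated as limits. **The antiresonances are precisely the roots of**

$$\sin\Theta_+=\rho\sin\Theta_-,\qquad \rho=\lambda_+/\lambda_-<1. \tag{8}$$

To derive Eq. (7), label the end rings of the electrodes $0$ and $N+1$. The problem for $\phi$ is symmetric under $p\to N+1-p$. Its even solutions are combinations of $v_\pm\cos[k_\pm(p-\frac{N+1}2)]$, and so obey $\phi_1=Q(X)(\phi_0-g\phi_1)$ with

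$$Q(x_\pm)=\frac{\sin k_\pm\,[\cot\delta_\pm+\tan(\Theta_\pm/2)]}{|e^{ik_\pm}-g|^2}.$$

For odd solutions, $\tan$ is replaced by $-\cot$.

Decay of chain $a$ in the electrode requires $(\phi_0-g\phi_1)_a=0$. In chain $b$, with reflection amplitude $r$, we have $\phi_{0b}=e^{i\theta}+re^{-i\theta}$ and $\phi_{1b}=-(1+r)$. Solving for $r$ gives

$$r=-\frac{e^{i\theta}+g}{e^{-i\theta}+g}\,\frac{K-i}{K+i},\qquad K=\frac{|e^{i\theta}+g|^2Q(X)_{bb}+\cos\theta+g}{\sin\theta}.$$

Equation (4) and $T=|r_e-r_o|^2/4$ now give Eq. (7).

Replacing $\tan(\Theta_\pm/2)$ by $\mp i$ selects outgoing armchair waves. This gives the transmission of a single junction, $\tau=4\lambda/[(1+\lambda)^2+\alpha^2]$ with $\lambda=\lambda_++\lambda_-$. It makes the envelope $\tau^2/(2-\tau)^2$ of Ref. [4] explicit.

For Eq. (8), note that $\psi^<$ is given by $\phi_p=f_p(X)e_a$, where

$$f_p(2\cos k)=\frac{\sin pk-g\sin(p-1)k}{\sin k},$$

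and that $\psi^>$ is its reflection. Hence $W\propto[f_{N+1}(X)-gf_N(X)]_{aa}$. Since $f_{N+1}-gf_N=|e^{ik}-g|^2\sin\Theta/\sin k$, Eq. (4) turns $W=0$ into the equation in (8). Bound states are excluded in the next part.

To bound $\rho$, put $\beta=(\epsilon-w)/(\epsilon+w)\in(0,1)$ and $S=\sin k_+/\sin k_-$. Since $|e^{ik}-g|^2=1+g^2-gx$ and $gw<0$, we have $\rho<\beta S$. If $w<0$, then $S<1$. If $w>0$, then $\epsilon<1<2-c$ gives

$$S^2=\frac{4-x_+^2}{4-x_-^2}<\frac{2-c+w}{2-c-w}<\frac1\beta.$$

In both cases,

$$\rho<\sqrt\beta<1,\qquad \rho S<1. \tag{9}$$

We can now count the zeros. Primes denote derivatives with respect to $\epsilon$. We have

$$\frac{\partial\Theta}{\partial k}=N+\frac{1-g^2}{|e^{ik}-g|^2},\qquad \frac{\partial\Theta}{\partial g}>0,\qquad k_+'=-\frac{\epsilon}{2w\sin k_+}<-\frac12 .$$

Thus $\Theta_+$ decreases at a rate greater than $N|k_+'|$. Call an energy interval $|\Theta_+-m\pi|\le\pi/2$, with $m$ an integer, a cell. Since $\rho<1$, every complete cell contains a root, and this root satisfies $|\Theta_+-m\pi|\le\arcsin\rho$. If $k_+$ changes by $\Delta k>0$ in magnitude over a subinterval of range I, **the number of antiresonances there obeys**

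$$\nu>N\Delta k/\pi-2\qquad\text{for every }N. \tag{10}$$

In particular, every subinterval of length $4\pi/N$ contains one.

On a fixed closed subinterval this count is asymptotically exact. The roots in cell $m$ solve $\Theta_+-m\pi=(-1)^m\arcsin(\rho\sin\Theta_-)$. The derivative of the right side is at most

$$\rho|\Theta_-'|+\frac{|\rho'|}{\sqrt{1-\rho^2}}=\rho S\,N|k_+'|+O(1)$$

in modulus. By Eq. (9), for large $N$ each cell has at most one root. Therefore $\nu=N\Delta k/\pi+O(1)$.

The zeros follow the branch $x_+$, whose wave number differs at $\epsilon$ and $-\epsilon$. Their density is thus electron–hole asymmetric, although the bands of both tubes are symmetric. For (12,0)(6,6)(12,0), with $L=1$ and $1/2<|\epsilon|<\sqrt3/2$, Eq. (3) gives $\Delta k/\pi\approx0.117$ for $\epsilon>0$ and $0.146$ for $\epsilon<0$.

*Absence of cancelling bound states* – **In range I of its own angular momentum sector, ZAZ has no bound state, for any $n$ and $N$.** The bound states noted in Ref. [4] are compatible with this, since a state of one sector can lie in the continuum of another. The proof uses the rationality of $\gamma/\pi$, through a norm argument of the kind introduced by Kronecker [10].

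Suppose that $\psi^>\propto\psi^<$. Then $\phi$ is even or odd, and it contains both branches. Hence $x_+\ne x_-$ are eigenvalues, with eigenvectors of the same parity, of the $N$-site chain $H_N$ with unit hoppings and potential $g$ on its end sites. Equations (1) and (3) give

$$x_++x_-=-2c=2-a^2,\qquad x_+x_-=1-\epsilon^2,\qquad \epsilon(g+1/g)=\epsilon^2+1-a^2. \tag{11}$$

For $N\le2$, no two eigenvalues have the same parity. For $N=3$, the even eigenvalues have product $-2$, whereas $1-\epsilon^2>0$. So $N\ge4$.

1) *The energy is an algebraic integer.* Solving the chain outward from its centre puts the eigenvalue equation in the form $P_0(x)=gP_1(x)$. Here $P_0$ and $P_1$ are monic integer polynomials of degrees $m\ge2$ and $m-1$. Eliminating $g$ gives

$$\frac{P_0(x_+)P_1(x_-)-P_0(x_-)P_1(x_+)}{x_+-x_-}=0 .$$

The left side is an integer polynomial whose only term of highest degree is $(x_+x_-)^{m-1}$. Substituting $x_-=-2c-x_+$ gives, up to sign, a monic equation for $x_+$ over $\mathbb Z[2c]$. Since $2c$ is an algebraic integer, so are $x_\pm$ and $\epsilon$.

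2) *Pass to a conjugate solution.* The product of the conjugates of $\epsilon$ is a nonzero integer, so one of them has modulus at least 1. Apply the corresponding automorphism of the algebraic numbers to $\epsilon,g,x_\pm,c$, keeping the same letters. Equation (11) and the eigenvalue property are preserved. The new $c$ is again a cosine in $(-1,1)$, so $a=\sqrt{2+2c}$ lies in $(0,2)$.

Any eigenvector $f$ of $H_N$ has $f_1\neq0$ and satisfies

$$\mathrm{Im}\,x\,\sum_p|f_p|^2=\mathrm{Im}\,g\,(|f_1|^2+|f_N|^2).$$

Since $x_++x_-$ is real, $g$ must be real. Then $x_\pm$ are real. So is $\epsilon$, because $\epsilon^2=1-c^2+(x_+-x_-)^2/4>0$.

The conditions $|g+1/g|\ge2$, $|\epsilon|\ge1$ and $a<2$ now force $\epsilon^2+1-a^2\ge2|\epsilon|$, that is, $|\epsilon|\ge1+a$. It follows that $(2-x_+)(2-x_-)=1+2a^2-\epsilon^2<0$. The larger of $x_\pm$, which we call $x$, therefore exceeds 2.

3) *The conjugate solution is impossible.* We first show that

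$$g\ge g_0\equiv x-\frac1{x-1}>x-1>1 .$$

If $g<g_0$, the positive vector $f=(x-1,1,\dots,1,x-1)$ satisfies $H_Nf\le xf$ componentwise, strictly at the ends. Pairing it with the positive leading eigenvector would put the whole spectrum below $x$.

Since $g>0$, we have $\epsilon>0$, and the other eigenvalue exceeds $-2$. That eigenvalue is also less than $2-x$, because $a^2>0$. Equation (11) then gives

$$x-1<\epsilon<\sqrt{1+2x},\qquad g+\frac1g=\Big(1-\frac1x\Big)\epsilon+\frac{x-1+1/x}{\epsilon}.$$

The last expression is convex in $\epsilon$, so it is at most the larger of its endpoint values,

$$x-1+\frac1{x-1}\qquad\text{and}\qquad\frac{3x-2}{\sqrt{1+2x}} .$$

The first is below $g_0+1/g_0$, because $g_0>x-1>1$. The second is also below it, because with $d=x-2>0$,

$$g_0+\frac1{g_0}=x-\frac{d}{(1+2d)^2+d^3}>x-\frac18,$$

$$\Big(x-\frac18\Big)^2(1+2x)-(3x-2)^2=\frac{101}{64}+\frac{57}{32}d+\frac72d^2+2d^3>0 .$$

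Thus $g+1/g<g_0+1/g_0$, contradicting $g\ge g_0>1$. This completes the proof of Eqs. (8) and (10).

*Reversed behaviour and relaxed junctions* – In range III the roles of the two structures are exchanged. Define $q_h\in(0,\pi)$ by $2h\cos q_h=\epsilon^2-1-h^2$. **On a closed subinterval of range III, the number of AZA antiresonances satisfies**

$$\nu\ge\frac M\pi\int\min(|q_a'|,|q_b'|)\,d\epsilon-o(M)\quad(M\text{ even}),\qquad \nu=o(M)\quad(M\text{ odd}). \tag{12}$$

The decaying armchair mode has nonzero real components on both chains. Each chain thus contributes to $W$ a Wronskian of two nonzero real solutions. The slanted bonds give the chains a relative phase of $\pi/2$ per period, so

$$W\propto R_a\sin\Phi_a\pm i^MR_b\sin\Phi_b,\qquad \Phi_h=Mq_h+\chi_h. \tag{13}$$

Here $R_h>0$ and $\chi_h$ are analytic in $\epsilon$ and independent of $M$.

Call an energy exceptional if both $\Phi_h$ are multiples of $\pi/2$. Bound states are exceptional, since both Wronskians vanish there. For odd $M$, every root of Eq. (13) is exceptional.

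There are only $o(M)$ exceptional energies. Indeed, $q_h'\neq0$, and $(q_b'/q_a')^2$ is nonconstant, being a rational function with a pole at $\epsilon=1+b$. Remove neighbourhoods of size $\eta$ around the finitely many zeros of $q_a'q_b''-q_b'q_a''$. These neighbourhoods contain $O(\eta M+1)$ exceptional energies. For large $M$, the rest of the curve $(\Phi_a,\Phi_b)$ consists of a bounded number of strictly convex arcs of length $O(M)$. Jarník's theorem [11] states that such an arc contains $O(M^{2/3})$ points of a fixed square lattice. Letting $\eta\to0$ proves the claim, and with it the odd case.

For even $M$, divide the interval into finitely many pieces on which one amplitude is at least as large as the other. Between successive extrema of the sine with the larger amplitude, $W$ has a root. A root at an extremum is exceptional. Discarding all exceptional roots gives Eq. (12).

The same argument covers relaxed ZAZ junctions on a closed subinterval of range I. Allow small changes of the site energies and bond hoppings within a fixed distance of each junction. They may differ at the two ends, but must preserve the rotation axis and the mirror planes containing it. Reflection combined with complex conjugation then keeps the equations of each sector real.

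Consequently $W$ is again a real sum of two sines, with phases $Nk_\pm+\chi_\pm$. By continuity, both amplitudes stay nonzero and the $+$ branch stays dominant, for changes below a size independent of $N$. The ratio $k_-'/k_+'=-S$ is nonconstant, since $S=1$ only at $w=0$. At least $N\Delta k/\pi-o(N)$ exact zeros therefore survive.

*Energy window* – Let $\epsilon_1\le\epsilon_2$ be the two lowest thresholds $\epsilon_0(\pi L/n)$ for $0\le L\le n/2$. For $\epsilon_1<|\epsilon|<\epsilon_2$, a single pair $\pm L$ propagates through both tubes. Reference [4] described this window as having period 6 in $n$ and closing, or nearly closing, at $n=6j+3$. In fact, **it is open for every $n\ge3$, and its period is irrational.**

The function $\epsilon_0(\gamma)$ strictly decreases up to a point $\gamma_*$ and then strictly increases. At $\gamma_*$ we have $s=1-b$, so $b^4-8b+4=0$. This gives

$$\epsilon_0(\gamma_*)=0.4916\ldots,\qquad \pi/\gamma_*=6.112\ldots$$

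The first number is the edge of the transport gap as $n\to\infty$, a momentum-mismatch gap of the kind known for graphene grain boundaries [12].

Suppose that $\sin\tilde\gamma=1-2\sin(\gamma/2)$, with both angles rational multiples of $\pi$. Then $\sin\tilde\gamma$ is an algebraic integer whose conjugates all lie in $[-1,1]$. By its norm, it must be $0$ or $\pm1$. Hence no two thresholds below 1 coincide, which gives $\epsilon_1<\epsilon_2$ for $n\ge3$. Taking $\tilde\gamma=\gamma$ shows that $\gamma_*/\pi$ is irrational.

Let $\xi$ be the fractional part of $n\gamma_*/\pi$. Expanding $\epsilon_0$ on both sides of $\gamma_*$ gives

$$\epsilon_2-\epsilon_1=\frac\pi n\min\Big\{\Big|\xi\cos\frac{\gamma_*}2-(1-\xi)\cos\gamma_*\Big|,\ \cos\gamma_*\Big\}+O(n^{-2}). \tag{14}$$

Multiples of an irrational number are equidistributed modulo 1 [13]. The quantity $n(\epsilon_2-\epsilon_1)$ therefore has the same limiting distribution for $n=6j$ as for $n=6j+3$. The period-6 rule is an approximation for small $n$.

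For every $n\ge4$, this window overlaps range I of the propagating pair. Some allowed $\gamma$ lies in $[\pi/8,\pi/4]$, so $\epsilon_1\le1/\sqrt2$. The lowest pair then has $\gamma\le\pi/4$, and so $a-1>0.84>\epsilon_1$.

On a closed subinterval of the overlap, **the total ZAZ conductance at each antiresonance is exponentially small in $N$.** Among the other sectors, those with $\gamma<\gamma_*$ are closed in the electrodes. Those with $\gamma>\gamma_*$ have chain $b$ open and $|\epsilon|<s$. Their decaying armchair solutions obey $\phi_{p+1}=Y\phi_p$, where $Y$ has eigenvalues $|z_\pm|<1$ with $z_\pm+1/z_\pm=x_\pm$, and

$$Y_{ba}=s\,\frac{z_+-z_-}{x_+-x_-}\ne0 .$$

At an isolated junction, a solution without an incident wave carries no current, so $\phi_{0b}=\phi_{1b}=0$. Since $Y_{ba}\ne0$, that solution vanishes. The matching equations at each junction are thus invertible, uniformly on the subinterval. The two junctions are coupled only through terms of order $\|Y^N\|$, which proves the statement.

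In conclusion, within the nearest-neighbour model, the ZAZ antiresonances of range I are exactly the roots of Eq. (8), for every diameter and length. At the same energies AZA obeys the length-independent bound (6). Neither structure has zeros in range II. In range III only AZA can have them, and their number is proportional to its length only when it contains a whole number of unit cells. The uniqueness of the zero in each cell, and the counts for range III and for relaxed junctions, are established for long segments. Energies above range III, longer-range hopping and symmetry-breaking disorder have not been treated.
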